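\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25.5mm]{geometry}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\mb}{\mathbf}
\newcommand{\gf}{\mathrm{GF}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Column Subset Selection over Finite Fields:\\
The Optimal Trade-off Between Columns and Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Column Subset Selection (CSS) approximates a matrix by linear combinations of a few of its own columns. Over $\gf(2)$, Dan, Hansen, Jiang, Wang and Zhou proved that $k$ columns come within a factor $\frac k2+1+\frac{k}{2(2^k-1)}$ of the best rank-$k$ approximation, and that this is optimal for $k$ columns.

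We determine how the ratio falls when $t\ge k$ columns may be selected. Over $\gf(q)$ the optimal ratio is $\Theta(1+k/\log_q(qt/k))$, uniformly in $k$, $t$ and $q$. It is governed by the best minimum distance of a linear code with $k$ parity checks. Over $\gf(2)$ this gives the sharp value $(2+o(1))k/\log_2t$ when $t$ is superpolynomial and subexponential in $k$, and shows that a fixed ratio $\rho\ge2$ needs $\Theta(2^{k/\lfloor\rho/2\rfloor})$ columns. We find the ratio exactly for $t=k$ over every field, and exactly for all $t$ in the column-sum norm. Finally, when $t$ exceeds a fixed polynomial in $k$ and the logarithm of the matrix size, we select in polynomial time columns whose ratio is optimal up to a constant factor.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\mb A$ be a $d\times n$ matrix over a field $\F$, with columns $\mb a_1,\dots,\mb a_n$. Write $|\cdot|$ for the number of non-zero entries of a vector or matrix. The low rank approximation problem in Hamming distance asks for
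\begin{equation}\label{eq:opt}
\OPT_k:=\min_{\mb U\in\F^{d\times k},\ \mb V\in\F^{k\times n}}|\mb A-\mb U\mb V|.
\end{equation}
Over $\gf(2)$ the objective is the squared Frobenius norm, and (\ref{eq:opt}) is a standard model for factor analysis of binary data. In Column Subset Selection the left factor has to consist of columns of $\mb A$, so that the factors are actual data points. We write $\mb A_S$ for the submatrix with column set $S$.

\begin{definition}[CSS with $t$ columns]
For $t\ge k\ge1$, let $\phi_\F(k,t)$ be the infimum of all $\rho$ with the following property. For every matrix $\mb A$ over $\F$, of any size, there are a set $S$ of at most $t$ columns and a matrix $\mb Q$ such that
\[
|\mb A-\mb A_S\mb Q|\le\rho\cdot\OPT_k .
\]
For $\F=\gf(q)$ we write $\phi_q(k,t)$.
\end{definition}

The main theorem of Dan, Hansen, Jiang, Wang and Zhou~\cite{Dan}, together with their matching lower bound, states that
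\begin{equation}\label{eq:dan}
\phi_2(k,k)=\frac k2+1+\frac{k}{2(2^k-1)} .
\end{equation}
A smaller ratio therefore has to be paid for with more columns. For real matrices in the Frobenius norm the price is well understood: $t$ columns give the squared-error ratio $(t+1)/(t+1-k)$, and this is asymptotically optimal~\cite{GS}. For Hamming distance we are not aware of any earlier bound of the form $o(k)$ with $2^{o(k)}$ columns.

In this paper we find the whole trade-off. For all $t\ge k\ge 1$ and all prime powers $q$,
\[
\phi_q(k,t)=\Theta\left(1+\frac{k}{\log_q(qt/k)}\right),
\]
with absolute constants. Behind this formula is a correspondence with coding theory. The ratio is at most the best minimum distance of a linear code of length $t+1$ with $k$ parity checks, and it is at least $1-1/C$ times the best such distance at length $Ct$. Table~\ref{tab:binary} lists the consequences over $\gf(2)$. We also extend (\ref{eq:dan}) to every field, and give a polynomial time selection algorithm for sufficiently large $t$.

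\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|}
\hline
Number of columns & Optimal ratio $\phi_2(k,t)$\\
\hline
$t=k$ & $\frac k2+1+\frac k{2(2^k-1)}$, by \cite{Dan}\\
$t=2k$ & between $0.220k$ and $0.375k$ for large $k$\\
every $t\ge k$ & $\Theta(1+k/\log_2(2t/k))$\\
$t=k^{\omega(1)}$ and $t=2^{o(k)}$ & $(2+o(1))\,k/\log_2t$\\
$t=\lfloor2^{\alpha k}\rfloor$, $0<\alpha<1$, $1/\alpha\notin\mathbb Z$ & $2\lfloor1/\alpha\rfloor+2-o(1)$\\
$t\ge2^k-1$ & $2$\\
\hline
\end{tabular}
\caption{The trade-off over $\gf(2)$.}\label{tab:binary}
\end{table}

We do not obtain the leading constant everywhere. Over $\gf(2)$ it remains undetermined when $t$ is between $(1+\Omega(1))k$ and $k^{O(1)}$. In Section~\ref{sec:css} we explain how that gap is tied to the open question of whether binary linear codes can beat the Gilbert--Varshamov bound asymptotically.

Section~\ref{sec:related} reviews earlier work. Section~\ref{sec:css} states the bounds and describes the proofs, Section~\ref{sec:alg} presents the algorithm, and Section~\ref{sec:conclusion} concludes. The complete proofs follow in Sections~\ref{sec:pf-main}--\ref{sec:pf-alg}.

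\subsection{Other Related Works}\label{sec:related}

Bringmann, Kolev and Woodruff~\cite{BKW} showed that over the reals $k$ columns give ratio $k+1$ in Hamming distance, with a matching example. They also gave a polynomial time algorithm with $O(k\log(n/k))$ columns and ratio $O(k^2\log(n/k))$. Song, Woodruff and Zhong~\cite{SWZ} improved the ratio to $O(k^2\log k)$ with $O(k\log n)$ columns. Both algorithms also compute the coefficient matrix. Woodruff and Yasuda~\cite{WY} improved CSS bounds for real loss functions by replacing a basis with a larger spanning set in which all vectors have small coefficients. Our upper bound is in the same spirit, with sparse coefficients in place of small ones. Their theorem for general losses requires at least linear growth, which excludes Hamming distance.

For fixed $k$, problem (\ref{eq:opt}) over $\gf(2)$ has approximation schemes~\cite{Ban,FGLPS}, and so does its version in the column-sum norm~\cite{FGPS}. These schemes do not restrict the factors to columns of $\mb A$.

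Several of our tools are borrowed. The greedy selection is the linear-algebraic analogue of the greedy graph spanner of Alth\"ofer et al.~\cite{Alt}, and is also the procedure in Varshamov's construction of codes. The Hamming bound and BCH codes are classical~\cite{MS}. Our hard matrices have the form ``low rank plus identity'' used in~\cite{Dan,BKW}. The proof for $t=k$ follows the two-layer averaging of~\cite{Dan}. The algorithm combines adaptive sampling~\cite{DRVW} with a symmetry argument of the kind used in~\cite{GW,Chi,SWZ}.

\section{Column Subset Selection with More Than $k$ Columns}\label{sec:css}

Our bounds are expressed through the basic parameter of linear codes.

\begin{definition}
For $N>k$, let
\[
g_\F(N,k):=\max_{\mb H\in\F^{k\times N}}\ \min\{|\mb z|:\ \mb z\ne\mb 0,\ \mb H\mb z=\mb 0\}.
\]
This is the largest minimum distance of a linear code of length $N$ and dimension at least $N-k$. Clearly $2\le g_\F(N,k)\le k+1$. For $\F=\gf(q)$ we write $g_q(N,k)$.
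\end{definition}

\begin{theorem}\label{thm:main}
For every field $\F$ and all $N>t\ge k\ge1$,
\[
2+\Bigl(1-\frac tN\Bigr)\bigl(g_\F(N,k)-2\bigr)\ \le\ \phi_\F(k,t)\ \le\ g_\F(t+1,k).
\]
The upper bound holds column by column. For every $\mb B=(\mb b_1,\dots,\mb b_n)$ of rank at most $k$, there are at most $t$ columns of $\mb A$ whose span is within distance $g_\F(t+1,k)\,|\mb a_j-\mb b_j|$ of $\mb a_j$ for every $j$.
\end{theorem}

In particular, for every integer $C\ge2$,
\begin{equation}\label{eq:sandwich}
(1-1/C)\,g_\F(Ct,k)\le\phi_\F(k,t)\le g_\F(t+1,k).
\end{equation}
Over an infinite field, Vandermonde matrices give $g_\F(N,k)=k+1$ for all $N$. Hence $\phi_\F(k,t)=k+1$ for every $t$: no number of columns that is independent of the size of $\mb A$ improves on $k$ columns. Finite fields behave differently. Let
\[
H_q(p)=p\log_q(q-1)-p\log_qp-(1-p)\log_q(1-p)
\]
be the $q$-ary entropy function, and let $H_q^{-1}:[0,1]\to[0,1-1/q]$ be the inverse of its increasing branch.

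\begin{theorem}\label{thm:order}
Let $q$ be a prime power, let $t\ge k\ge1$, and put $\kappa=k/\log_q(qt/k)$. Then
\[
1+\frac\kappa5\ \le\ 1+\frac{q^k}{q^k-1}\,tH_q^{-1}(k/t)\ \le\ \phi_q(k,t)\ \le\ 2+2\kappa .
\]
\end{theorem}

Over $\gf(2)$ the constant $2$ in front of $\kappa$ is the right one for large $t$.

\begin{theorem}\label{thm:binary}
Let $t\ge k\ge2$.
\begin{enumerate}
\item[(i)] We have
\[
\frac{2(k-1)}{\lceil\log_2(kt)\rceil}\le\phi_2(k,t)\le2+\frac{2k}{\log_2(2t/k)} .
\]
Thus $\phi_2(k,t)=(2+o(1))k/\log_2t$ if $t=k^{\omega(1)}$ and $t=2^{o(k)}$.
\item[(ii)] Let $\rho\ge2$ be real and let $m=\lfloor\rho/2\rfloor$. Then
\[
\phi_2(k,t)\le\rho\ \text{ if }\ t\ge m\,2^{k/m},
\qquad
\phi_2(k,t)>\rho\ \text{ if }\ t<\frac{2m+2-\rho}{4m}\,2^{k/m}.
\]
\end{enumerate}
\end{theorem}

Part (ii) shows that the trade-off is a staircase with steps at the even integers. For example, every fixed ratio in $[4,6)$ needs $\Theta(2^{k/2})$ columns, and ratio $6$ needs only $\Theta(2^{k/3})$. The line $t=\lfloor2^{\alpha k}\rfloor$ of Table~\ref{tab:binary} follows by applying (ii) at $\rho=2\lfloor1/\alpha\rfloor+2$ and just below it.

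The next two theorems are exact. The first shows that the entropy bound of Theorem~\ref{thm:order} is attained at $t=k$, and it contains (\ref{eq:dan}) as the case $q=2$. It also shows that extra columns help only if the rank of the approximation is allowed to grow.

\begin{theorem}\label{thm:basis}
For every prime power $q$ and every $k\ge1$,
\[
\phi_q(k,k)=1+\frac{k\,(q^k-q^{k-1})}{q^k-1}.
\]
For every $t\ge k$, the same number is the optimal ratio with $t$ columns when $\mb A_S\mb Q$ is required to have rank at most $k$.
\end{theorem}

The second concerns the column-sum norm $\|\mb X\|_1=\max_j|\mb x_j|$, which serves as a substitute for the spectral norm over finite fields~\cite{FGPS}.

\begin{theorem}\label{thm:colsum}
Suppose that both the error of CSS and the error of the best rank-$k$ approximation are measured in $\|\cdot\|_1$. Then, for every field $\F$ and all $t\ge k\ge1$, the optimal ratio with $t$ columns is exactly $g_\F(t+1,k)$.
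\end{theorem}

We now outline the proofs. Fix a factorization $\mb B=\mb U\mb V$ with $\mb V=(\mb v_1,\dots,\mb v_n)\in\F^{k\times n}$, and let $e_j=|\mb a_j-\mb U\mb v_j|$. Any linear relation among the vectors $\mb v_j$ holds approximately among the columns of $\mb A$:
\begin{equation}\label{eq:transfer}
\mb v_j=\sum_{i\in T}z_i\mb v_i
\quad\Longrightarrow\quad
\Bigl|\mb a_j-\sum_{i\in T}z_i\mb a_i\Bigr|\le e_j+\sum_{i\in T}e_i .
\end{equation}
Indeed, the vector on the right equals $(\mb a_j-\mb U\mb v_j)-\sum_{i\in T}z_i(\mb a_i-\mb U\mb v_i)$. So we want to write each $\mb v_j$ using few selected vectors, all of small error. We scan the columns by increasing $e_j$ and select a column only when no short relation is available. The selected vectors then satisfy no short relation among themselves. They form the parity check matrix of a good code, which limits their number.

For the lower bounds we build matrices in which every selected column that is used adds one error. The cost of a column is then the length of its shortest expression in the selected columns. We take for $\mb V$ either the parity check matrix of an optimal code or the list of all non-zero vectors.

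\begin{remark}[The hard instance changes]
The lower bound of~\cite{Dan} uses all non-zero vectors of $\gf(2)^k$, equally often. This choice is not the worst one for large $t$. Split the $k$ coordinates into blocks of size at most $b=\lfloor\log_2(t/k)\rfloor$, and select the vectors supported in a single block. There are at most $t$ of them, and every vector is a sum of at most $\lceil k/b\rceil$ of them. In the range of Theorem~\ref{thm:binary}(i) this is $(1+o(1))k/\log_2t$, only half of what BCH codes force.
\end{remark}

\begin{remark}[The remaining range]\label{rem:range}
Let $\delta(R)$ be the largest asymptotic relative distance of binary linear codes of rate $R$. For fixed $C>1$ and $k\to\infty$, Theorems~\ref{thm:main} and~\ref{thm:order} give
\[
C\,H_2^{-1}(1/C)-o(1)\ \le\ \frac{\phi_2(k,\lfloor Ck\rfloor)}{k}\ \le\ C\,\delta(1-1/C)+o(1).
\]
The two sides agree exactly when the Gilbert--Varshamov bound $\delta(R)\ge H_2^{-1}(1-R)$ is tight at $R=1-1/C$. Unconditionally, $\delta(R)\le\frac12-\sqrt{p(1-p)}$ with $p=H_2^{-1}(R)$~\cite{MRRW}; see~\cite{Barg} for recent improvements. This gives the line $t=2k$ of Table~\ref{tab:binary}.

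When $t/k\to\infty$, the connection runs both ways. By (\ref{eq:sandwich}), any asymptotic formula for $\phi_2(k,t)$ that is insensitive to constant factors in $t$ also holds for $g_2(t,k)$, and conversely. To our knowledge, no such formula is known for codes when $t\le k^{O(1)}$.
\end{remark}

\section{Selecting the Columns in Polynomial Time}\label{sec:alg}

The greedy selection needs a good rank-$k$ approximation as input, and exhaustive search examines $\binom nt$ sets. Algorithm~\ref{alg:css} avoids both, at the price of more columns. Its first phase computes rough errors $c_j$ whose expected sum is $O(k^2)\OPT_k$. Its second phase samples once in proportion to these errors.

\begin{algorithm}[ht]
\caption{Column selection by adaptive sampling}\label{alg:css}
\begin{algorithmic}[1]
\REQUIRE $\mb A\in\gf(q)^{d\times n}$ and integers $\tau\ge k\ge1$.
\STATE If $\mb A$ has rank at most $k$, return a column basis.
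\STATE Set $S:=\emptyset$ and $c_j:=|\mb a_j|$ for all $j$.
\FOR{$\lceil\log_2(nd)\rceil$ rounds}
\STATE Draw a list $T$ of $2k$ independent indices, with probabilities proportional to the $c_j$. Add them to $S$.
\STATE For each $j$, fit $\mb a_j$ to the columns in $T$ using Lemma~\ref{lem:regression}. If the error is less than $c_j$, store the fit and set $c_j$ to its error.
\STATE If all $c_j$ are zero, return $S$.
\ENDFOR
\STATE Draw $\tau$ independent indices, with probabilities proportional to the $c_j$. Add them to $S$ and return $S$.
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Let $t_0\ge k$ and $0<\eps\le1$. Put $g=g_q(t_0+1,k)$ and $\tau=\lceil5k(k+1)t_0/\eps\rceil$. Algorithm~\ref{alg:css} runs in time $\poly(n,d,\tau,\log q)$ and returns a set $S$ of at most $\tau+2k\lceil\log_2(nd)\rceil$ columns with
\[
\E\min_{\mb Q}|\mb A-\mb A_S\mb Q|\le(g+\eps)\,\OPT_k .
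\]
Given $g$, a matrix $\mb Q$ meeting this bound can be found in further time $(q\tau)^{g}\,\poly(n,d)$.
\end{theorem}

The ratio depends on the number of columns only through a logarithm, so the overhead $k^2$ costs little. Suppose the budget satisfies $t\ge40k^4$ and $t\ge4k\lceil\log_2(nd)\rceil$. Take $\eps=1$ and $t_0=\lfloor t/(20k^2)\rfloor$. Then $|S|\le t$ and $t_0/k\ge\max\{1,(t/k)^{1/3}/40\}$. The estimate $g\le2+2k/\log_q(qt_0/k)$ of Section~\ref{sec:pf-explicit} shows that the expected ratio is $O(\phi_q(k,t))$. If moreover $q=2$, $t=k^{\omega(1)}$ and $t=2^{o(k)}$, it is $(1+o(1))\phi_2(k,t)$.

The polynomial time bound covers the selection of $S$. Our bound for computing $\mb Q$ is polynomial only when $q$ and $g$ are constant.

\section{Conclusion}\label{sec:conclusion}

In Hamming distance, the benefit of selecting extra columns is controlled by the minimum distance of linear codes. The correspondence is exact in the column-sum norm. For the total error it is accurate up to a factor $1-1/C$ in the ratio and a factor $C$ in the number of columns. This determines the order of the optimal ratio for all $k$, $t$ and $q$.

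Two questions remain. Is $\phi_2(k,\lfloor Ck\rfloor)=(CH_2^{-1}(1/C)+o(1))k$? This would follow from the tightness of the Gilbert--Varshamov bound, but for small $C$ it may be easier. And can the optimal trade-off be reached in polynomial time with fewer columns than Algorithm~\ref{alg:css} uses?

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:colsum}}\label{sec:pf-main}

\begin{lemma}\label{lem:greedy}
Let $t\ge k$ and $g=g_\F(t+1,k)$. Scan a finite list of vectors in $\F^k$, and keep each vector unless it is a linear combination of at most $g-1$ vectors kept earlier. (The zero vector is the empty combination.) Then at most $t$ vectors are kept.
\end{lemma}

\begin{proof}
The kept vectors satisfy no non-trivial relation with at most $g$ terms, since the last vector in such a relation would not have been kept. If $t+1$ vectors were kept, they would form a $k\times(t+1)$ matrix whose non-zero kernel vectors all have weight at least $g+1$. This contradicts the definition of $g$.
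\end{proof}

\noindent\textbf{Upper bounds.}
Let $\mb B=\mb U\mb V$ have rank at most $k$. Apply Lemma~\ref{lem:greedy} to $\mb v_1,\dots,\mb v_n$ in order of non-decreasing $e_j$, and let $S$ be the set of kept indices. A column in $S$ has error zero. For $j\notin S$, the vector $\mb v_j$ is a combination of at most $g-1$ vectors $\mb v_i$ with $i\in S$ and $e_i\le e_j$. By (\ref{eq:transfer}), $\mb a_j$ is within distance $g\,e_j$ of the span of $\mb A_S$.

This is the column-by-column statement. Summing over $j$ gives the upper bound of Theorem~\ref{thm:main}, and taking the maximum gives that of Theorem~\ref{thm:colsum}. In each case $\mb B$ is chosen optimal for the relevant norm.

\medskip\noindent\textbf{The hard matrices.}
Let $\mb H=(\mb h_1,\dots,\mb h_N)\in\F^{k\times N}$, let $R\ge1$ be an integer, and assume $n:=NR>k$. Let $\mb V\in\F^{k\times n}$ consist of $R$ copies of each column of $\mb H$. Define $\mb A(\mb H,R)$ by stacking $2t$ copies of $\mb V$ on top of the identity matrix $\mb I_n$.

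This matrix has rank $n>k$. Replacing $\mb I_n$ by zero changes one entry per column and leaves rank at most $k$. Hence $1\le\OPT_k\le n$, and the best rank-$k$ error in $\|\cdot\|_1$ equals $1$. For every $S$, every $j\notin S$ and every $\mb z\in\F^S$,
\begin{equation}\label{eq:hard}
|\mb a_j-\mb A_S\mb z|=2t\,|\mb v_j-\mb V_S\mb z|+|\mb z|+1 .
\end{equation}

\noindent\textbf{Lower bounds.}
Let $\mb H$ attain $g:=g_\F(N,k)$. Since $g\ge2$, its columns are non-zero. Fix $S$ with $|S|\le t$, and consider (\ref{eq:hard}) for $j\notin S$.

If $\mb V_S\mb z\ne\mb v_j$, the error is at least $2t+1\ge k+1\ge g$. If $\mb V_S\mb z=\mb v_j$, then $\mb z\ne\mb 0$ and the error is at least $2$. Suppose in addition that $\mb v_j$ is a copy of $\mb h_i$ and that no copy of $\mb h_i$ is in $S$. Then the equation $\mb V_S\mb z=\mb v_j$ yields a non-zero kernel vector of $\mb H$ of weight at most $|\mb z|+1$, so the error is again at least $g$.

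At least $N-t$ columns of $\mb H$ have no copy in $S$. Therefore every $\mb Q$ satisfies
\[
|\mb A-\mb A_S\mb Q|\ge2(n-t)+(g-2)(N-t)R .
\]
Dividing by $n=NR\ge\OPT_k$ and letting $R\to\infty$ proves Theorem~\ref{thm:main}. For Theorem~\ref{thm:colsum}, take $N=t+1$ and $R=1$. Some column is not selected, and its error is at least $g_\F(t+1,k)$. \qed

\section{Proof of Theorems~\ref{thm:order} and~\ref{thm:binary}}\label{sec:pf-explicit}

The first lemma applies the usual entropy bound for lossy compression. We let it depend on the rank of the approximation, as this is needed for Theorem~\ref{thm:basis}.

\begin{lemma}\label{lem:entropy}
Let $k\le r\le t$. Over $\gf(q)$, the optimal ratio with $t$ columns, subject to $\mb A_S\mb Q$ having rank at most $r$, is at least
\[
1+\frac{q^k}{q^k-1}\,rH_q^{-1}(k/r).
\]
\end{lemma}

\begin{proof}
Let $\mb H$ list the $N=q^k-1$ non-zero vectors of $\gf(q)^k$, and let $\mb A=\mb A(\mb H,R)$. Fix admissible $S$ and $\mb Q$. The columns of $\mb A_S$ are independent, so the column space $Z$ of $\mb Q$ has dimension at most $r$. For $\mb v\in\gf(q)^k$ put
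\[
c(\mb v)=\min_{\mb z\in Z}\bigl(2t\,|\mb v-\mb V_S\mb z|+|\mb z|\bigr).
\]
We claim that $\E\,c(\mb v)\ge w:=rH_q^{-1}(k/r)$ for uniformly random $\mb v$.

If $\mb V_SZ$ is a proper subspace of $\gf(q)^k$, then $c(\mb v)\ge2t$ for at least half of all $\mb v$. Thus $\E\,c(\mb v)\ge t\ge w$.

Otherwise, since $|\mb z|\le t$ for all $\mb z\in Z$, the minimum is attained at a vector $\mb z(\mb v)$ with $\mb V_S\mb z(\mb v)=\mb v$. Choose a set $I$ of at most $r$ coordinates such that restriction to $I$ is injective on $Z$. Let $p_i=\Pr[\mb z(\mb v)_i\ne0]$ and $p=\frac1r\sum_{i\in I}p_i$. The coordinates of $\mb z(\mb v)$ in $I$ determine $\mb v$, and coordinate $i$ has $q$-ary entropy at most $H_q(p_i)$. By subadditivity of entropy, concavity of $H_q$ and $H_q(0)=0$,
\[
k\le\sum_{i\in I}H_q(p_i)\le rH_q(p).
\]
Hence $\E\,c(\mb v)\ge rp\ge w$, which proves the claim.

We have $c(\mb 0)=0$ and $c(\mb v)\le2tk$ for all $\mb v$. So (\ref{eq:hard}) gives
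\[
|\mb A-\mb A_S\mb Q|\ge\sum_{j\notin S}\bigl(1+c(\mb v_j)\bigr)\ge R(N+q^kw)-t(1+2tk).
\]
Divide by $n=NR\ge\OPT_k$ and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:order}]
The middle inequality is Lemma~\ref{lem:entropy} with $r=t$.

For the first inequality, put $w=tH_q^{-1}(k/t)$, $x=k/w$ and $\Lambda=\log_q(qt/k)\ge1$. Since $H_q(p)\le p\log_q(3q/p)$, we have $k\le w\log_q(3qt/w)$. That is,
\[
x\le\Lambda+\log_q(3x).
\]
If $x\ge5$, then $\log_q(3x)\le\log_2(3x)\le4x/5$, and so $x\le5\Lambda$. If $x<5$, the same bound is trivial. Hence $w\ge\kappa/5$.

For the last inequality we use the Hamming bound. If $g_q(t+1,k)\ge2m+1$ and $\mb H$ attains it, then distinct vectors of weight $m$ have distinct images under $\mb H$. Thus
\begin{equation}\label{eq:hamming}
\binom{t+1}{m}(q-1)^m\le q^k .
\end{equation}
Take $m=\lfloor(g_q(t+1,k)-1)/2\rfloor$, which is at most $k/2$. If $m\ge1$, then $\binom{t+1}m\ge(2t/k)^m$. As $2(q-1)\ge q$, inequality (\ref{eq:hamming}) gives $(qt/k)^m\le q^k$. So $m\le\kappa$ in all cases, and
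\[
\phi_q(k,t)\le g_q(t+1,k)\le2m+2\le2\kappa+2. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
We first recall the extended BCH codes. Let $m\ge0$ and $r\ge1$ satisfy $1+mr\le k<2^r$. Regard the $2^r$ vectors
\[
(1,x,x^3,\dots,x^{2m-1})\in\gf(2)\times\gf(2^r)^m,\qquad x\in\gf(2^r),
\]
as vectors in $\gf(2)^k$. Suppose that those indexed by a non-empty set $X$ sum to zero. Then $\sum_{x\in X}x^i=0$ for $i=0$ and for all odd $i<2m$, and by squaring for all $0\le i\le2m$. Vandermonde matrices are non-singular, so $|X|\ge2m+2$. Thus $g_2(2^r,k)\ge2m+2$, and Theorem~\ref{thm:main} gives
\begin{equation}\label{eq:bch}
\phi_2(k,t)\ge2m+2-\frac{2mt}{2^r}\qquad\text{if }1+mr\le k\le t<2^r .
\end{equation}

(i) The upper bound is in Theorem~\ref{thm:order}. For the lower bound take $r=\lceil\log_2(kt)\rceil$ and $m=\lfloor(k-1)/r\rfloor$. Then $2m+2\ge2k/r$ and $2mt/2^r\le2m/k\le2/r$. So (\ref{eq:bch}) gives $\phi_2(k,t)\ge2(k-1)/r$.

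(ii) If $t\ge m2^{k/m}$, then $\binom{t+1}m>(t/m)^m\ge2^k$. So (\ref{eq:hamming}) fails, and $g_2(t+1,k)\le2m\le\rho$.

For the second claim take $r=\lfloor(k-1)/m\rfloor\ge k/m-1$. The hypothesis gives $t<\frac{2m+2-\rho}{2m}\,2^r\le2^r$. Hence (\ref{eq:bch}) applies and yields $\phi_2(k,t)>\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:basis}}\label{sec:pf-basis}

Put $\theta=1-1/q$ and $\lambda_r=\theta r/(1-q^{-r})$ for $r\ge1$. Then $\lambda_1=1$, the sequence $\lambda_r$ is strictly increasing, and the claimed ratio is $1+\lambda_k$. Both lower bounds follow from Lemma~\ref{lem:entropy} with $r=k$, since $H_q^{-1}(1)=\theta$.

For the upper bound, let $\mb U\mb V$ be optimal in (\ref{eq:opt}). A column with $\mb v_j=\mb 0$ is approximated by zero at cost $e_j$. For the other columns, by (\ref{eq:transfer}) it suffices to prove the next lemma, which we apply with $r=\operatorname{rank}\mb V\le k$.

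\begin{lemma}\label{lem:basis}
Let $\mb v_1,\dots,\mb v_n$ be non-zero vectors spanning an $r$-dimensional space $W$ over $\gf(q)$. Let $e_1,\dots,e_n\ge0$ have sum $L$. Then some $S\subseteq[n]$ indexes a basis of $W$ and satisfies
\[
\sum_{j=1}^n\sum_{i\in T_j}e_i\le\lambda_rL,
\]
where $T_j\subseteq S$ is the support of the expansion of $\mb v_j$ in this basis.
\end{lemma}

\begin{proof}
Consider a chain of subspaces $0=W_0\subset W_1\subset\dots\subset W_r=W$ in which every layer $J_l=\{j:\mb v_j\in W_l\setminus W_{l-1}\}$ is non-empty. Let $n_l=|J_l|$ and $L_l=\sum_{j\in J_l}e_j$, and put
\[
\Gamma=\sum_{i=1}^r\frac{L_i}{n_i}\Bigl(n_i+\theta\sum_{l>i}n_l\Bigr).
\]
We show that every such chain yields a basis of cost at most $\Gamma$, and that some chain has $\Gamma\le\lambda_rL$.

\medskip\noindent\textbf{Choosing a basis within a chain.}
Pick $s_l\in J_l$ uniformly and independently for each $l$. The vectors $\mb v_{s_l}$ form a basis. The index $s_i$ lies in $T_j$ for all $j\in J_i$, and for no $j$ in an earlier layer.

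Now let $l>i$ and condition on $s_1,\dots,s_{l-1}$. Let $\xi$ be the linear functional on $W_{l-1}$ that gives the coefficient of $\mb v_{s_i}$. Fix $\mb u\in W_l\setminus W_{l-1}$. For $j\in J_l$ write $\mb v_j=\alpha_j(\mb u+\mb w_j)$ with $\alpha_j\ne0$ and $\mb w_j\in W_{l-1}$. Then
\[
\mb v_j=\frac{\alpha_j}{\alpha_{s_l}}\,\mb v_{s_l}+\alpha_j(\mb w_j-\mb w_{s_l}),
\]
so $s_i\in T_j$ if and only if $\xi(\mb w_j)\ne\xi(\mb w_{s_l})$. Two independent, identically distributed elements of $\gf(q)$ differ with probability at most $\theta$. Hence the conditional expected number of $j\in J_l$ with $s_i\in T_j$ is at most $\theta n_l$.

The conditioning fixes $e_{s_i}$, and $\E\,e_{s_i}=L_i/n_i$. So the expected cost of the basis is at most $\Gamma$.

\medskip\noindent\textbf{Choosing the chain.}
We use induction on $r$. For $r=1$ we have $\Gamma=L$. Let $r\ge2$. The space $W$ has $m=(q^r-1)/(q-1)$ one-dimensional subspaces. For each of them, say $P$, let $x_P$ be the fraction of indices $j$ with $\mb v_j\in P$, and let $L_P$ be the sum of their $e_j$.

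Take $W_1=P$ with $x_P>0$, and apply the induction hypothesis to the images in $W/P$ of the vectors outside $P$. This gives a chain with
\begin{align*}
\Gamma&\le L_P\Bigl(1+\theta\,\frac{1-x_P}{x_P}\Bigr)+\lambda_{r-1}(L-L_P)\\
&=\lambda_{r-1}L+L_P\Bigl(\frac\theta{x_P}-\beta\Bigr),
\qquad\text{where }\beta:=\lambda_{r-1}+\theta-1>0 .
\end{align*}
Let $\gamma=\lambda_r-\lambda_{r-1}>0$. The identities
\[
m\lambda_r=rq^{r-1},\qquad(m-1)\lambda_{r-1}=(r-1)q^{r-1},\qquad(m-1)\theta+1=q^{r-1}
\]
show that $\gamma=\theta-\beta/m$. It remains to find $P$ with $x_P>0$ and $L_P(\theta/x_P-\beta)\le\gamma L$.

Suppose there is none. Then all $x_P$ lie in $[0,\theta/\beta)$, and $L_P>\gamma Lf(x_P)$ whenever $x_P>0$, where $f(x)=x/(\theta-\beta x)$. The function $f$ is convex on this interval and $f(0)=0$. Jensen's inequality over all $m$ subspaces gives
\[
L=\sum_PL_P>\gamma L\sum_Pf(x_P)\ge\gamma L\cdot mf(1/m)=L,
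\]
a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:alg}}\label{sec:pf-alg}

The first phase needs an approximate nearest codeword algorithm. Ratios linear in the dimension are well known~\cite{BK,APY}. We include a proof of the form that we use.

\begin{lemma}\label{lem:regression}
Given $\mb P\in\F^{d\times r}$ and $\mb a\in\F^d$, with $r\ge 1$, one can find with polynomially many field operations a vector $\mb z$ such that $|\mb a-\mb P\mb z|\le r\min_{\mb y}|\mb a-\mb P\mb y|$.
\end{lemma}

\begin{proof}
Partition the non-zero rows of $\mb P$ into blocks $I_1,I_2,\dots$, where $I_l$ is a maximal independent set among the rows not in earlier blocks. Each block has at most $r$ rows. For each block, find a vector that fits $\mb a$ exactly on that block. Return the best of these vectors and $\mb 0$.

Let $\mb y$ be optimal, and let $I_l$ be the first block on which $\mb y$ makes no error. If $\mb z$ is the candidate from $I_l$, then $\mb P\mb z$ and $\mb P\mb y$ agree on $I_l$, on all later blocks and on the zero rows. On each earlier block, $\mb y$ makes at least one error and $\mb z$ makes at most $r$. If no such $l$ exists, the same comparison applies to $\mb z=\mb 0$.
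\end{proof}

For the analysis, fix an optimal factorization $\mb U\mb V$, with vectors $\mb v_j$ and errors $e_j$ as before. Say that a list $T$ of indices \emph{$g$-serves} $j$ if $\mb v_j$ is a combination of at most $g-1$ vectors $\mb v_i$ with $i\in T$ and $e_i\le e_j$. In that case, by (\ref{eq:transfer}), some combination of at most $g-1$ columns in $T$ is within distance $g\,e_j$ of $\mb a_j$.

\begin{lemma}\label{lem:sampling}
Let $s\ge k$ and $g=g_q(s+1,k)$. Let $c_1,\dots,c_n\ge0$ have sum $C>0$. If $T$ is a list of $\ell$ independent indices drawn with probabilities $c_j/C$, then
\[
\E\sum_{j:\ T\text{ does not $g$-serve }j}c_j\ \le\ \frac{s}{\ell+1}\,C .
\]
\end{lemma}

\begin{proof}
Draw one more index $j$ from the same distribution. The left side is $C$ times the probability that $T$ does not $g$-serve $j$. Sort the $\ell+1$ draws by error, breaking ties uniformly at random, and apply Lemma~\ref{lem:greedy} to their vectors. At most $s$ draws are kept. By symmetry, the extra draw is kept with probability at most $s/(\ell+1)$. If it is not kept, then $T$ $g$-serves it.
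\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The bounds on $|S|$ and on the time to select $S$ are clear. We may assume that $\mb A$ has rank greater than $k$, so $\OPT_k\ge1$. At all times, $c_j$ is the error of a stored combination of columns in $S$, initially the empty one. Let $C_i$ be the value of $\sum_jc_j$ after $i$ rounds, with $C_i=0$ once the algorithm has stopped early. Then $C_0\le nd$.

\medskip\noindent\textbf{First phase.}
Apply Lemma~\ref{lem:sampling} with $s=k$ and $\ell=2k$, and recall that $g_q(k+1,k)\le k+1$. By Lemma~\ref{lem:regression}, a served column has new value $c_j\le2k(k+1)e_j$. No value $c_j$ ever increases. Therefore
\[
\E\,C_{i+1}\le2k(k+1)\OPT_k+\tfrac12\,\E\,C_i .
\]
After $\lceil\log_2(nd)\rceil$ rounds, the total $C$ satisfies
\[
\E\,C\le4k(k+1)\OPT_k+1\le5k(k+1)\OPT_k .
\]

\noindent\textbf{Second phase.}
If $C=0$, the error is zero. Otherwise apply Lemma~\ref{lem:sampling} with $s=t_0$ and $\ell=\tau$. A column that is $g$-served by the last sample has error at most $g\,e_j$. For every other column we use the stored combination, whose error is $c_j$. The expected total error is at most
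\[
g\,\OPT_k+\frac{t_0}{\tau+1}\,\E\,C\le(g+\eps)\,\OPT_k .
\]
To find $\mb Q$, compare for each column the stored combination with all combinations of at most $g-1$ columns of the last sample. There are at most $(q\tau)^{g-1}$ of these.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{APY} N.~Alon, R.~Panigrahy and S.~Yekhanin. Deterministic approximation algorithms for the nearest codeword problem. In \emph{APPROX-RANDOM}, 2009.

\bibitem{Alt} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry} 9, 1993.

\bibitem{Ban} F.~Ban, V.~Bhattiprolu, K.~Bringmann, P.~Kolev, E.~Lee and D.~P. Woodruff. A PTAS for $\ell_p$-low rank approximation. In \emph{SODA}, 2019.

\bibitem{Barg} A.~Barg. Comments on the recent improvements of the MRRW bounds. arXiv:2609.01860, 2026.

\bibitem{BK} P.~Berman and M.~Karpinski. Approximating minimum unsatisfiability of linear equations. In \emph{SODA}, 2002.

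\bibitem{BKW} K.~Bringmann, P.~Kolev and D.~P. Woodruff. Approximation algorithms for $\ell_0$-low rank approximation. In \emph{NIPS}, 2017. arXiv:1710.11253.

\bibitem{Chi} F.~Chierichetti, S.~Gollapudi, R.~Kumar, S.~Lattanzi, R.~Panigrahy and D.~P. Woodruff. Algorithms for $\ell_p$ low-rank approximation. In \emph{ICML}, 2017.

\bibitem{Dan} C.~Dan, K.~A. Hansen, H.~Jiang, L.~Wang and Y.~Zhou. Low rank approximation of binary matrices: column subset selection and generalizations. In \emph{MFCS}, 2018. arXiv:1511.01699.

\bibitem{DRVW} A.~Deshpande, L.~Rademacher, S.~Vempala and G.~Wang. Matrix approximation and projective clustering via volume sampling. \emph{Theory of Computing} 2, 2006.

\bibitem{FGLPS} F.~V. Fomin, P.~A. Golovach, D.~Lokshtanov, F.~Panolan and S.~Saurabh. Approximation schemes for low-rank binary matrix approximation problems. arXiv:1807.07156, 2018.

\bibitem{FGPS} F.~V. Fomin, P.~A. Golovach, F.~Panolan and K.~Simonov. Low-rank binary matrix approximation in column-sum norm. arXiv:1904.06141, 2019.

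\bibitem{GW} B.~G\"artner and E.~Welzl. A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete \& Computational Geometry} 25, 2001.

\bibitem{GS} V.~Guruswami and A.~K. Sinop. Optimal column-based low-rank matrix reconstruction. In \emph{SODA}, 2012. arXiv:1104.1732.

\bibitem{MS} F.~J. MacWilliams and N.~J.~A. Sloane. \emph{The Theory of Error-Correcting Codes}. North-Holland, 1977.

\bibitem{MRRW} R.~J. McEliece, E.~R. Rodemich, H.~Rumsey and L.~R. Welch. New upper bounds on the rate of a code via the Delsarte--MacWilliams inequalities. \emph{IEEE Transactions on Information Theory} 23, 1977.

\bibitem{SWZ} Z.~Song, D.~P. Woodruff and P.~Zhong. Towards a zero-one law for column subset selection. In \emph{NeurIPS}, 2019. arXiv:1811.01442.

\bibitem{WY} D.~P. Woodruff and T.~Yasuda. New subset selection algorithms for low rank approximation: offline and online. In \emph{STOC}, 2023. arXiv:2304.09217.

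\end{thebibliography}

\end{document}
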